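\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\dimA}{\dim_{\mathrm A}}
\newcommand{\dimMl}{\underline{\dim}_{\mathrm M}}
\newcommand{\dimMu}{\overline{\dim}_{\mathrm M}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dP}{d_{\mathrm P}}
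\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\DeclareMathOperator{\diam}{diam}

\begin{document}


\title[Dimension functions]{The dimension functions of a holomorphic motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all quadruples of functions that occur as the Hausdorff, packing,
lower Minkowski and upper Minkowski dimensions of a bounded set under a
holomorphic motion, and we realize each quadruple by a Cantor set.
In particular, Astala's distortion inequality is the only restriction on the
Hausdorff dimension. This extends a recent example of Ransford and Younsi to a
complete classification. The method also shows that the reciprocal of the
Assouad dimension is inf-harmonic, which answers a question of Menssen and Younsi.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $\mD$ is the open unit disk of the complex plane $\mC$, and we use
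the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{definition}
A \emph{holomorphic motion} $f$ of a set $A\subset\mC$ is a family of injections
$f_\lambda:A\to\mC$ $(\lambda\in\mD)$ such that $f_0$ is the identity and
$\lambda\mapsto f_\lambda(z)$ is holomorphic for every $z\in A$.
For $E\subset A$ we put $E_\lambda:=f_\lambda(E)$.
\end{definition}

\begin{definition}
A function $u:\mD\to[0,\infty)$ is \emph{inf-harmonic} if it is the pointwise
infimum of its harmonic majorants on $\mD$. We denote by $\cI$ the set consisting
of all inf-harmonic functions $u\ge1/2$ and of the constant function~$\infty$.
\end{definition}

An inf-harmonic function $u$ is continuous and superharmonic, and it satisfies
Harnack's inequality $u(\lambda)\le\tau(\lambda,\mu)u(\mu)$, where
\[
 \tau(\lambda,\mu):=
 \frac{|1-\overline\mu\lambda|+|\lambda-\mu|}{|1-\overline\mu\lambda|-|\lambda-\mu|}
\]
is the exponential of the hyperbolic distance; see \cite[\S4]{FRY}.
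The symbols $\dimH$, $\dimP$, $\dimMl$ and $\dimMu$ stand for Hausdorff, packing,
lower Minkowski and upper Minkowski dimension. The following restrictions are
Theorems 1.3, 1.4 and 1.6 of \cite{FRY}.

\begin{theorem}[Fuhrer--Ransford--Younsi]\label{T:FRY}
Under a holomorphic motion of a bounded set $A$, the functions
$1/\dimP(A_\lambda)$ and $1/\dimMu(A_\lambda)$ belong to $\cI$, and
$1/\dimH(A_\lambda)$ is a supremum of members of $\cI$.
\end{theorem}

The last assertion contains Astala's theorem \cite{As}, according to which
$d(\lambda):=\dimH(A_\lambda)$ satisfies
\begin{equation}\label{eq:astala}
 \frac1{d(\lambda)}-\frac12\le\tau(\lambda,\mu)\Bigl(\frac1{d(\mu)}-\frac12\Bigr)
 \qquad(\lambda,\mu\in\mD).
\end{equation}
The corresponding distortion bounds for $\dimMl$ were recently obtained by
Chrontsios Garitsis and Tyson \cite{CT}. In the converse direction,
\cite[Theorem~1.7]{FRY} realizes every inf-harmonic function $u\ge1/2$ as
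$1/\dimH(A_\lambda)=1/\dimP(A_\lambda)$. This characterizes the packing dimension
function. The same problem for $\dimH$ and $\dimMu$ is recorded as open in \cite{MY}.
For $\dimH$ and $\dimMl$, the following example from \cite{RY} shows that
inf-harmonicity is not the answer.

\begin{theorem}[Ransford--Younsi]\label{T:RY}
Let $M(\lambda):=\max\{|\operatorname{Re}\lambda|,|\operatorname{Im}\lambda|\}$.
Some holomorphic motion of a compact set $A$ satisfies, for all $\lambda\in\mD$,
\begin{align*}
 \dimH(A_\lambda)&=\dimMl(A_\lambda)=1/(3+M(\lambda)),\\
 \dimP(A_\lambda)&=\dimMu(A_\lambda)=1/(3-M(\lambda)).
\end{align*}
\end{theorem}

Our aim is to describe everything that the four dimensions can do, separately
and together. The description uses one further notion.

\begin{definition}
A pair $(d,D)$ of functions from $\mD$ to $[0,2]$ is \emph{admissible} if there is
a non-empty family $\cV\subset\cI$ such that
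\[
 \frac1d=\sup_{v\in\cV}v\qquad\text{and}\qquad\frac1D=\inf_{v\in\cV}v.
\]
\end{definition}

\begin{theorem}\label{T:main}
For functions $\dH,\dP,\dl,\du:\mD\to[0,2]$, the following are equivalent.
\begin{enumerate}[\normalfont(a)]
\item There is a holomorphic motion of a non-empty bounded set $A\subset\mC$ such
that, for all $\lambda\in\mD$,
\begin{align}
 \dimH(A_\lambda)&=\dH(\lambda),&\dimP(A_\lambda)&=\dP(\lambda),\label{eq:HP}\\
 \dimMl(A_\lambda)&=\dl(\lambda),&\dimMu(A_\lambda)&=\du(\lambda).\label{eq:MM}
\end{align}
\item There is such a motion in which $A$ is a Cantor set.
\item The pairs $(\dH,\dP)$ and $(\dl,\du)$ are admissible, and
$\dH\le\dl$ and $\dP\le\du$.
\end{enumerate}
\end{theorem}

Theorem~\ref{T:RY} is the case where both pairs come from the family
$\cV=\{3\pm\operatorname{Re}\lambda,\,3\pm\operatorname{Im}\lambda\}$.
Taking one dimension at a time, we obtain the characterizations that were missing.

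\begin{corollary}\label{C:single}
Let $d:\mD\to(0,2]$.
\begin{enumerate}[\normalfont(i)]
\item There is a holomorphic motion of a compact set with
$\dimH(A_\lambda)=d(\lambda)$ for all $\lambda$ if and only if $d$ satisfies
\eqref{eq:astala}. The same is true for $\dimMl$.
\item There is a holomorphic motion of a compact set with
$\dimMu(A_\lambda)=d(\lambda)$ for all $\lambda$ if and only if $1/d$ is inf-harmonic.
\end{enumerate}
\end{corollary}

For instance, the Hausdorff dimension can equal $1-|\lambda|^2$, which is
real-analytic and strictly superharmonic. On the other hand, admissibility says
more than Theorem~\ref{T:FRY}, because the same family $\cV$ has to produce both
members of the pair. Here is one consequence.

\begin{corollary}\label{C:relative}
Let $0<p\le2$, and consider a holomorphic motion of a bounded set $A$ with
$\dimP(A_\lambda)\le p$ for all $\lambda\in\mD$. Then $d(\lambda):=\dimH(A_\lambda)$
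satisfies \eqref{eq:astala} with $1/p$ in place of $1/2$ on both sides.
The same is true with $\dimMu$ and $\dimMl$ in place of $\dimP$ and $\dimH$.
\end{corollary}

Menssen and Younsi \cite{MY} proved that the reciprocal of the quasi-Assouad
dimension belongs to $\cI$, and asked whether this holds for the Assouad
dimension $\dimA$. Our proof of (a)$\Rightarrow$(c) also answers their question.

\begin{theorem}\label{T:assouad}
Under a holomorphic motion of a non-empty set $A\subset\mC$, either
$\dimA(A_\lambda)=0$ for all $\lambda\in\mD$, or $1/\dimA(A_\lambda)$ is inf-harmonic.
\end{theorem}

Sections \ref{S:constr}--\ref{S:hausdorff} prove (c)$\Rightarrow$(b). The idea of
changing the harmonic function along rapidly growing blocks of digits is taken from
\cite{RY}, and the use of $q$ similar copies with ratio comparable to
$q^{-h(\lambda)}$ goes back to the examples in \cite{As,FRY}. The added ingredient
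is that certain digits select the harmonic function. The dimension computations are
of the kind familiar for homogeneous Moran sets \cite{FWW}; for a single Cantor set
with four prescribed dimensions, see Spear \cite{Sp}. Section~\ref{S:admissible}
proves (a)$\Rightarrow$(c). Like \cite{FRY}, it relies on quasisymmetry and on the
harmonicity of logarithms of distances, which we combine with a pigeonhole argument
in a compact family of harmonic functions. Theorem~\ref{T:assouad} is proved in
Section~\ref{S:assouad}, and the corollaries in Section~\ref{S:conclusion}.

\section{Construction}\label{S:constr}

In Sections \ref{S:constr}--\ref{S:hausdorff} we assume condition (c) of
Theorem~\ref{T:main}. We begin by encoding it in finite sets of harmonic functions.

\begin{lemma}\label{L:families}
There are non-empty finite sets $\cF_k\subset\cG_k$ $(k\ge1)$ of harmonic functions
$\mD\to[1/2,\infty)$ such that $v_k:=\min_{h\in\cF_k}h$ and $w_k:=\min_{h\in\cG_k}h$
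satisfy, pointwise on $\mD$,
\begin{align*}
 \limsup_{k\to\infty}v_k&=1/\dH,&\liminf_{k\to\infty}v_k&=1/\dP,\\
 \limsup_{k\to\infty}w_k&=1/\dl,&\liminf_{k\to\infty}w_k&=1/\du.
\end{align*}
\end{lemma}

\begin{proof}
Let $\cV,\cW\subset\cI$ be families exhibiting the admissibility of $(\dH,\dP)$ and
$(\dl,\du)$ respectively. The space $C(\mD)$ is separable and metrizable under
locally uniform convergence. Passing to dense subfamilies, and retaining $\infty$ if
it is present, we may thus assume that $\cV$ and $\cW$ are countable. Let
$(V_k,W_k)_{k\ge1}$ be a sequence in $\cV\times\cW$ that takes every value infinitely
often. Then $\limsup V_k=1/\dH$ and $\liminf V_k=1/\dP$, while
\begin{align*}
 \limsup\min\{V_k,W_k\}&=\min\{1/\dH,1/\dl\}=1/\dl,\\
 \liminf\min\{V_k,W_k\}&=\min\{1/\dP,1/\du\}=1/\du.
\end{align*}
These four limits are unchanged if $V_k$ and $W_k$ are replaced by
$V_k':=\min\{V_k,k\}$ and $W_k':=\min\{W_k,k\}$, which are inf-harmonic and at
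least $1/2$. By continuity and compactness, there is a non-empty finite set $\cF_k$
of harmonic majorants of $V_k'$ whose minimum is at most $V_k'+1/k$ on
$\{|\lambda|\le1-1/k\}$. Choose $\cF_k'$ in the same way for $W_k'$, and put
$\cG_k:=\cF_k\cup\cF_k'$. Then $v_k-V_k'\to0$ and $w_k-\min\{V_k',W_k'\}\to0$ pointwise.
\end{proof}

For $n\ge1$, the $n$th digit will be drawn from the grid
\[
 \Gamma_n:=\Bigl\{\frac{j+ij'}{n+1}:j,j'\in\{0,1,\dots,n\}\Bigr\},
\]
which has $q_n:=(n+1)^2$ elements. Put $T_n:=\sum_{j=1}^n\log q_j$, so that there are
$e^{T_n}$ words of length $n$. Note that
\begin{equation}\label{eq:T}
 n/T_n\to0\qquad\text{and}\qquad T_{n+1}/T_n\to1.
\end{equation}
Let $H_k:=\max\{h(0):h\in\cG_1\cup\dots\cup\cG_k\}$. Choose integers
$n_0<n_1<\cdots$ inductively, so large that
\begin{equation}\label{eq:blocks}
 n_k\ge2^k,\quad q_{n_k}\ge\#\cG_{k+1}\quad(k\ge0),\qquad
 T_{n_k}\ge kH_kT_{n_{k-1}}\quad(k\ge1).
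\end{equation}
\emph{Block $0$} consists of the positions $1\le n\le n_0$, and \emph{block $k$}
of the positions $n_{k-1}<n\le n_k$.

The last digit of each block selects the function to be used in the next one.
To be precise, fix surjections $p_k:\Gamma_{n_{k-1}}\to\cG_k$, and for
$\omega\in\prod_{n\ge1}\Gamma_n$ set
\[
 h_0^\omega:=1/2,\qquad h_k^\omega:=p_k(\omega_{n_{k-1}})\quad(k\ge1).
\]
Our symbol space is
\[
 \Omega:=\Bigl\{\omega\in\prod_{n\ge1}\Gamma_n:
 h_k^\omega\notin\cF_k\text{ for at most two values of }k\ge1\Bigr\}.
\]
The two exceptions will be seen by the Minkowski dimensions, but not by the
Hausdorff and packing dimensions. The set $\Omega$ is non-empty and closed in the
product topology. It has no isolated points, since the digits at the infinitely many
positions outside $\{n_k\}$ are unrestricted. Hence it is homeomorphic to the Cantor set.

Given a harmonic function $h$ on $\mD$, let $\widehat h$ be the holomorphic function
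with real part $h$ and with $\widehat h(0)$ real. Define $R_0:=1$ and
\[
 R_n(\lambda,\omega):=\tfrac18\,q_n^{-\widehat{h_k^\omega}(\lambda)}R_{n-1}(\lambda,\omega)
 \qquad(n\text{ in block }k).
\]
Then $R_n(\lambda,\omega)$ is holomorphic and zero-free in $\lambda$, and depends on
$\omega$ only through $\omega_1,\dots,\omega_{n-1}$. Since $h_k^\omega\ge1/2$, we have
\begin{equation}\label{eq:ratio}
 |R_n|\le\frac{|R_{n-1}|}{8(n+1)}\le\frac{|R_{n-1}|}{16}.
\end{equation}
Finally, put
\[
 \pi_\lambda(\omega):=\sum_{n\ge1}\omega_nR_{n-1}(\lambda,\omega)
 \qquad\text{and}\qquad
 \ell_n(\omega):=4|R_n(\lambda,\omega)|,
\]
where the dependence of $\ell_n$ on $\lambda$ is suppressed.

\begin{lemma}\label{L:separation}
Let $\lambda\in\mD$, $\omega,\eta\in\Omega$ and $n\ge1$. Then
$|\pi_\lambda(\omega)-\pi_\lambda(\eta)|<\ell_n(\omega)$ if and only if $\omega$ and
$\eta$ have the same first $n$ digits.
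\end{lemma}

\begin{proof}
Every digit has modulus less than $\sqrt2$, so \eqref{eq:ratio} gives
\[
 \Bigl|\sum_{j>n}\omega_jR_{j-1}\Bigr|\le\tfrac{16}{15}\sqrt2\,|R_n|<2|R_n|.
\]
If the first $n$ digits agree, then $R_0,\dots,R_n$ are the same for both sequences.
The first $n$ terms of the two series cancel, and the difference is less than $4|R_n|$
in modulus. If instead the first disagreement is at $m\le n$, then $R_0,\dots,R_m$
are the same for both sequences, and \eqref{eq:ratio} yields
\[
 |\pi_\lambda(\omega)-\pi_\lambda(\eta)|\ge\frac{|R_{m-1}|}{m+1}-4|R_m|
 \ge4|R_m|\ge\ell_n(\omega).\qedhere
\]
\end{proof}

By \eqref{eq:ratio}, the series for $\pi_\lambda(\omega)$ converges uniformly on
$\mD\times\Omega$. Its sum is therefore holomorphic in $\lambda$ and continuous in
$\omega$, and Lemma~\ref{L:separation} shows that $\pi_\lambda$ is injective. Thus
\[
 A:=\pi_0(\Omega)
\]
is a Cantor set, and $f_\lambda:=\pi_\lambda\circ\pi_0^{-1}$ is a holomorphic motion
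of $A$ with $A_\lambda=\pi_\lambda(\Omega)$.

From now until the end of Section~\ref{S:hausdorff}, the parameter $\lambda$ is fixed.
For $n$ in block $k\ge2$, set $\theta_n:=T_{n_{k-1}}/T_n\in(0,1)$ and
\[
 x_n:=\theta_nv_{k-1}(\lambda)+(1-\theta_n)v_k(\lambda),\qquad
 y_n:=\theta_nw_{k-1}(\lambda)+(1-\theta_n)w_k(\lambda).
\]

\begin{lemma}\label{L:sizes}
As $n\to\infty$, with $n$ in block $k$, we have, uniformly in $\omega\in\Omega$,
\begin{equation}\label{eq:sizes}
 \frac{\log(1/\ell_n(\omega))}{T_n}
 =\theta_nh_{k-1}^\omega(\lambda)+(1-\theta_n)h_k^\omega(\lambda)+o(1).
\end{equation}
Moreover,
\begin{equation}\label{eq:xy}
\begin{aligned}
 \limsup x_n&=1/\dH(\lambda),&\qquad\liminf x_n&=1/\dP(\lambda),\\
 \limsup y_n&=1/\dl(\lambda),&\liminf y_n&=1/\du(\lambda).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $K:=\tau(\lambda,0)$ and let $k(j)$ be the block containing $j$. Then
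\[
 \log(1/\ell_n(\omega))=n\log8-\log4+\sum_{j=1}^nh_{k(j)}^\omega(\lambda)\log q_j.
\]
By Harnack's inequality and \eqref{eq:blocks}, replacing $h_{k(j)}^\omega$ by
$h_{k-1}^\omega$ in the terms with $j\le n_{k-2}$ changes the sum by at most
$KH_{k-1}T_{n_{k-2}}\le KT_n/(k-1)$. Together with \eqref{eq:T}, this proves
\eqref{eq:sizes}.

For $n$ in block $k$, the number $x_n$ lies between $v_{k-1}(\lambda)$ and
$v_k(\lambda)$. Also $|x_{n_k}-v_k(\lambda)|\le\theta_{n_k}KH_k\le K/k$. Hence
$(x_n)$ and $(v_k(\lambda))$ have the same upper and lower limits. The same applies
to $(y_n)$ and $(w_k(\lambda))$, so \eqref{eq:xy} follows from Lemma~\ref{L:families}.
\end{proof}

Lower bounds for the dimensions will come from the following subsets of $\Omega$.

\begin{definition}
A \emph{branch} is a subset of $\Omega$ obtained by fixing the digits at all the
positions $n_k$ and leaving the other digits free.
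\end{definition}

On a branch, $h_k^\omega$ and $\ell_n(\omega)$ do not depend on $\omega$. Any choice
of functions $h_k\in\cG_k$, with $h_k\in\cF_k$ for all but at most two $k$, is
realized by some branch. Every branch has the same number $L_n$ of initial words of
length $n$. At most $1+\log_2n$ of the first $n$ digits are fixed, so
\begin{equation}\label{eq:L}
 \log L_n=(1-o(1))T_n.
\end{equation}

\section{Lower and upper Minkowski dimensions}\label{S:minkowski}

This section establishes \eqref{eq:MM}, that is,
\[
 \dimMl(A_\lambda)=\dl(\lambda)\qquad\text{and}\qquad\dimMu(A_\lambda)=\du(\lambda).
\]
Let $N_\delta(E)$ denote the least cardinality of a cover of $E$ by sets of diameter
at most $\delta$. The two Minkowski dimensions of $E$ are the lower and upper limits
of $\log N_\delta(E)/\log(1/\delta)$ as $\delta\to0$.

\begin{lemma}\label{L:minkowski}
Let $E\subset\mC$ be non-empty and bounded, let $z_n\in[1/2,\infty)$, and let $r_n>0$
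satisfy $\log(1/r_n)=(z_n+o(1))T_n$.
\begin{enumerate}[\normalfont(i)]
\item If $N_{r_n}(E)\le e^{T_n}$ for all large $n$, then
\[
 \dimMl(E)\le1/\limsup z_n\qquad\text{and}\qquad\dimMu(E)\le1/\liminf z_n.
\]
\item If $\log N_{r_n}(E)\ge(1-o(1))T_n$, then the two reverse inequalities hold.
\end{enumerate}
\end{lemma}

Let us first deduce \eqref{eq:MM}. Since $h_k^\omega\ge w_k$, formula
\eqref{eq:sizes} provides numbers $r_n$ with $\log(1/r_n)=(y_n+o(1))T_n$ such that
$\ell_n(\omega)\le r_n$ for all $\omega\in\Omega$. Grouping the points of $A_\lambda$
by their first $n$ digits and applying Lemma~\ref{L:separation}, we get
$N_{r_n}(A_\lambda)\le e^{T_n}$.

Next, for $n$ in block $k$, choose a branch on which
$h_{k-1}^\omega(\lambda)=w_{k-1}(\lambda)$ and $h_k^\omega(\lambda)=w_k(\lambda)$.
This is possible because two exceptions are allowed in the definition of $\Omega$.
Let $r_n'$ be half the value of $\ell_n$ on this branch. Then
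$\log(1/r_n')=(y_n+o(1))T_n$ by \eqref{eq:sizes}, and $N_{r_n'}(A_\lambda)\ge L_n$ by
Lemma~\ref{L:separation}. In view of \eqref{eq:xy} and \eqref{eq:L}, the two parts of
Lemma~\ref{L:minkowski} give \eqref{eq:MM}.

\begin{proof}[Proof of Lemma~\ref{L:minkowski}]
We have $r_n\to0$. The sequence $T_n/\log(1/r_n)$ has lower limit $1/\limsup z_n$ and
upper limit $1/\liminf z_n$. By \eqref{eq:T}, this remains true with $T_{n-1}$ or
$T_{n+1}$ in the numerator. Taking $\delta=r_n$ gives the bound for $\dimMl$ in (i)
and the bound for $\dimMu$ in (ii).

For small $\delta>0$, let $n$ be the least index with $r_n\le\delta$. Then
$n\to\infty$ as $\delta\to0$, and $r_n\le\delta<r_{n-1}$. Hence
\[
 \frac{\log N_{r_{n-1}}(E)}{\log(1/r_n)}\le\frac{\log N_\delta(E)}{\log(1/\delta)}
 \le\frac{\log N_{r_n}(E)}{\log(1/r_{n-1})},
\]
which gives the other two bounds.
\end{proof}

\section{Hausdorff and packing dimensions}\label{S:hausdorff}

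This section establishes \eqref{eq:HP}. By \eqref{eq:xy}, it amounts to the following
statement.

\begin{lemma}\label{L:hausdorff}
We have $\dimH(A_\lambda)=1/\limsup x_n$ and $\dimP(A_\lambda)=1/\liminf x_n$.
\end{lemma}

We use a standard form of the mass distribution principle
\cite[Proposition~2.3]{Fa}. Let $\nu$ be a Borel probability measure carried by a
compact set $E$, and let $B(z,r)$ denote the open disk with centre $z$ and radius $r$.
If the lower limit of $\log\nu(B(z,r))/\log r$ as $r\to0$ is at least $s$ for every
$z\in E$, then $\dimH(E)\ge s$. If the upper limit is at least $s$ for every $z\in E$,
then $\dimP(E)\ge s$.

\begin{proof}[Proof of Lemma~\ref{L:hausdorff}]
The space $\Omega$ is the union of the sets
\[
 \Omega_m:=\{\omega\in\Omega:h_k^\omega\in\cF_k\text{ for all }k\ge m\}\qquad(m\ge1).
\]
On $\Omega_m$ we have $h_k^\omega\ge v_k$ for $k\ge m$. By \eqref{eq:sizes} and
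Lemma~\ref{L:separation}, there are numbers $r_n$ with $\log(1/r_n)=(x_n+o(1))T_n$
and $N_{r_n}(\pi_\lambda(\Omega_m))\le e^{T_n}$ for large $n$. Since $\dimH\le\dimMl$
and $\dimP\le\dimMu$, Lemma~\ref{L:minkowski}(i) gives
\[
 \dimH(\pi_\lambda(\Omega_m))\le1/\limsup x_n,\qquad
 \dimP(\pi_\lambda(\Omega_m))\le1/\liminf x_n.
\]
Both dimensions are countably stable, so the same bounds hold for $A_\lambda$.

For the lower bounds, choose a branch on which $h_k^\omega\in\cF_k$ and
$h_k^\omega(\lambda)=v_k(\lambda)$ for every $k\ge1$. On this branch,
$\log(1/\ell_n)=(x_n+o(1))T_n$. Let $E\subset A_\lambda$ be its image under
$\pi_\lambda$, and let $\nu$ be the image of the measure that makes the free digits
independent and uniformly distributed. By Lemma~\ref{L:separation},
\[
 \nu(B(z,\ell_n))=1/L_n\qquad(z\in E).
\]
By \eqref{eq:L}, the upper limit of $\log\nu(B(z,r))/\log r$ is therefore at least
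$1/\liminf x_n$. Further, if $\ell_n\le r<\ell_{n-1}$, then
\[
 \frac{\log\nu(B(z,r))}{\log r}\ge\frac{\log L_{n-1}}{\log(1/\ell_n)}
 =\frac{1+o(1)}{x_n+o(1)},
\]
so the lower limit is at least $1/\limsup x_n$. The mass distribution principle
completes the proof.
\end{proof}

\section{Admissibility}\label{S:admissible}

Now let $f$ be an arbitrary holomorphic motion of a non-empty bounded set $A$, and let
$(d(\lambda),D(\lambda))$ be either of the pairs
\[
 \bigl(\dimH(A_\lambda),\dimP(A_\lambda)\bigr),\qquad
 \bigl(\dimMl(A_\lambda),\dimMu(A_\lambda)\bigr).
\]
This section shows that $(d,D)$ is admissible. The main step is a statement about two
parameters at a time.

\begin{proposition}\label{P:twopoint}
Let $a,b\in\mD$, and suppose that $0<s<d(a)$ and $t>d(b)$. Then there is a harmonic
function $h$ on $\mD$ such that
\[
 h\ge1/D\text{ on }\mD,\qquad h(a)\le1/s,\qquad h(b)\ge1/t.
\]
\end{proposition}

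Admissibility follows from the proposition. Indeed, $1/D\in\cI$ by
Theorem~\ref{T:FRY}. If $d\equiv0$, take $\cV:=\{1/D,\infty\}$. If $d(a)>0$ for some
$a$, then the proposition and Harnack's inequality give $1/t\le\tau(a,b)/s$ for all
$t>d(b)$, so $d$ is positive everywhere. Now let $a,b$ be arbitrary, and let
$s\uparrow d(a)$ and $t\downarrow d(b)$. The functions $h$ are positive and bounded at
$a$, so they form a normal family. A limit $h_{a,b}$ is harmonic and satisfies
\[
 h_{a,b}\ge1/D,\qquad h_{a,b}(a)\le1/d(a),\qquad h_{a,b}(b)\ge1/d(b).
\]
Thus $u_b:=\inf_{a\in\mD}h_{a,b}$ belongs to $\cI$, with $1/D\le u_b\le1/d$ and
$u_b(b)=1/d(b)$. The family $\cV:=\{1/D\}\cup\{u_b:b\in\mD\}$ has supremum $1/d$ and
infimum $1/D$.

To prove the proposition we need two classical facts. First, by S\l odkowski's theorem
\cite{Sl}, the motion extends to a holomorphic motion of $\mC$, and then $f_\lambda$ is
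a $K$-quasiconformal homeomorphism of $\mC$ with $K=\tau(\lambda,0)$; see
\cite[Theorem~12.3.2]{AIM}. Second, for each $K\ge1$ there is a constant $C$ such that
every $K$-quasiconformal homeomorphism $F$ of $\mC$ satisfies
\begin{equation}\label{eq:qs}
 |F(z)-F(z')|\le C\max\{\xi^K,\xi^{1/K}\}\,|F(z)-F(z'')|
\end{equation}
whenever $z''\ne z$ and $|z-z'|\le\xi|z-z''|$; see \cite[Corollary~3.10.4]{AIM}.

We take $f$ to be so extended, and record two reductions. If $\varphi$ is an
automorphism of $\mD$, then $f_{\varphi(\lambda)}\circ f_{\varphi(0)}^{-1}$ is again a
holomorphic motion, so any given parameter can be moved to the origin. Also, for
$c\in\mC$ and $R>0$, the formula
\begin{equation}\label{eq:rescale}
 z\mapsto\frac{f_\lambda(c+Rz)-f_\lambda(c)}{f_\lambda(c+R)-f_\lambda(c)}
\end{equation}
defines a holomorphic motion of $\mC$ that fixes $0$ and $1$. We call a motion with
this property \emph{normalized}. The map \eqref{eq:rescale} sends $(E-c)/R$ to a
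similar copy of $E_\lambda$. So, when studying the dimensions of a bounded set $E$, we
may assume that $f$ is normalized and $E\subset\overline\mD$.

A set is \emph{$\delta$-separated} if its points are at mutual distance at least
$\delta$. A maximal $\delta$-separated subset of a bounded set $E$ has at least
$N_{2\delta}(E)$ points.

\begin{lemma}\label{L:pigeon}
For each $k$, let $f^k$ be a normalized motion, let $0<\delta_k\le1/2$, let
$X_k\subset\overline\mD$ be a non-empty $\delta_k$-separated set, and let $m_k$ be a
non-zero finite measure on $X_k$. Suppose that $\delta_k\to0$. After passing to a
subsequence, there are sets $Y_k\subset X_k$ with
\[
 m_k(Y_k)\ge m_k(X_k)/\log(1/\delta_k),
\]
and a positive harmonic function $g$ on $\mD$ with $g(0)=1$, such that for each
$\lambda\in\mD$:
\begin{enumerate}[\normalfont(i)]
\item $\diam f^k_\lambda(\overline B(z,\delta_k))=\delta_k^{g(\lambda)+o(1)}$,
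uniformly in $z\in Y_k$;
\item $f^k_\lambda(Y_k)$ is $\delta_k^{g(\lambda)+o(1)}$-separated.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in X_k$, the function
\[
 g_{k,z}(\lambda):=\frac{\log|f^k_\lambda(z+\delta_k)-f^k_\lambda(z)|}{\log\delta_k}
\]
is harmonic on $\mD$ and equals $1$ at the origin. Let $|\lambda|\le\rho<1$, and put
$K:=\tau(\rho,0)$ and $F:=f^k_\lambda$. Since $F$ fixes $0$ and $1$, inequality
\eqref{eq:qs} gives $|F|\le2^KC$ on $\overline B(0,2)$, as well as
\[
 1\le|F(z)-F(0)|+|F(z)-F(1)|\le2C(2/\delta_k)^K|F(z)-F(z+\delta_k)|.
\]
Hence, with $C':=\log(2^{K+1}C)$,
\begin{equation}\label{eq:gbounds}
 -\frac{C'}{\log(1/\delta_k)}\le g_{k,z}(\lambda)\le K+\frac{C'}{\log(1/\delta_k)}
 \qquad(|\lambda|\le\rho).
\end{equation}

The family of all the $g_{k,z}$ is thus locally uniformly bounded. It is therefore
totally bounded with respect to a fixed metric for locally uniform convergence. For
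each $j\ge1$, partition it into a finite number $J_j$ of classes of diameter at most
$1/j$. Choose $k_1<k_2<\cdots$ with $\log(1/\delta_{k_j})\ge J_j$. The $j$th partition
splits $X_{k_j}$ into at most $J_j$ parts, and we let $Y_{k_j}$ be a part of largest
measure. It satisfies the required measure bound.

Along a further subsequence, the functions $g_{k,z}$ with $z\in Y_k$ converge locally
uniformly, and uniformly in $z$, to a single harmonic function $g$. We have $g(0)=1$,
and $g\ge0$ by \eqref{eq:gbounds}, so $g>0$. Finally, \eqref{eq:qs} with $\xi=1$ shows
that
\begin{align*}
 |F(z')-F(z)|&\le C\,|F(z+\delta_k)-F(z)|&&\text{if }|z'-z|\le\delta_k,\\
 |F(z')-F(z)|&\ge C^{-1}|F(z+\delta_k)-F(z)|&&\text{if }|z'-z|\ge\delta_k.
\end{align*}
As $|F(z+\delta_k)-F(z)|=\delta_k^{g_{k,z}(\lambda)}$, this proves (i) and (ii).
\end{proof}

Suppose in the lemma that $f^k=f$ and $X_k\subset E$ for all $k$, where $E$ is bounded,
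and that $\#Y_k=\delta_k^{-\alpha+o(1)}$ with $\alpha>0$. Then (ii) gives
$\dimMu(E_\lambda)\ge\alpha/g(\lambda)$, that is,
\begin{equation}\label{eq:majorant}
 g(\lambda)/\alpha\ge1/\dimMu(E_\lambda)\qquad(\lambda\in\mD).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:twopoint} for the Minkowski dimensions]
We may assume that $a=0$, that $f$ is normalized and that $A\subset\overline\mD$. Fix
$t'$ with $\dimMl(A_b)<t'<t$, and choose $r_k\to0$ with $N_{r_k}(A_b)\le r_k^{-t'}$.
Put $\delta_k:=r_k^{t/s}$. Since $s<\dimMl(A)$, for all large $k$ the set $A$ contains
a $\delta_k$-separated set $X_k$ with exactly $\lceil\delta_k^{-s}\rceil$ points.
Apply Lemma~\ref{L:pigeon} with $f^k=f$ and with counting measure. Then
\[
 \#Y_k=\delta_k^{-s+o(1)}=r_k^{-t+o(1)}.
\]
The function $h:=g/s$ satisfies $h(0)=1/s$, and $h\ge1/D$ by \eqref{eq:majorant}.

Suppose that $h(b)<1/t$, so that $g(b)<s/t$. By (ii), for large $k$ the points of
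$f_b(Y_k)$ are at mutual distance greater than $\delta_k^{s/t}=r_k$. Therefore
$r_k^{-t+o(1)}=\#Y_k\le N_{r_k}(A_b)\le r_k^{-t'}$, contrary to $t'<t$. Hence
$h(b)\ge1/t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:twopoint} for Hausdorff and packing dimension]
We first claim that, for every $E\subset A$ with $\dimH(E_a)>s$, there is a harmonic
function $h$ on $\mD$ with
\begin{equation}\label{eq:claim}
 h(\lambda)\ge1/\dimMu(E_\lambda)\quad(\lambda\in\mD),\qquad h(a)\le1/s,\qquad h(b)\ge1/t.
\end{equation}
This time we assume that $b=0$, that $f$ is normalized and that $E\subset\overline\mD$.
Since $\dimH(E_a)>s$, there is $c>0$ such that every countable cover of $E_a$ has the
sum of the $s$th powers of its diameters at least $c$.

Let $k\ge2$. Since $\dimH(E)\le d(0)<t$, we can cover $E$ by countably many sets $U_i$
with $0<\diam U_i<2^{-k}$ and $\sum_i(2\diam U_i)^t\le1$. For each $n\ge k$, at most
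$2^{nt}$ of these sets satisfy $2^{-n-1}\le\diam U_i<2^{-n}$. Let $Z_n$ be a maximal
$2^{-n}$-separated subset of the part of $E$ that they cover. Each of them contains at
most one point of $Z_n$, so $\#Z_n\le2^{nt}$. The disks $\overline B(z,2^{-n})$ with
$z\in Z_n$ and $n\ge k$ cover $E$, and so their images under $f_a$ cover $E_a$. As
$\sum_{n\ge2}n^{-2}<1$, some $n\ge k$ satisfies
\[
 \sum_{z\in Z_n}\bigl(\diam f_a(\overline B(z,2^{-n}))\bigr)^s\ge c/n^2.
\]
For this $n$, put $\delta_k:=2^{-n}$ and $X_k:=Z_n$, and let $m_k(\{z\})$ be the term of
the sum corresponding to $z$.

Apply Lemma~\ref{L:pigeon} with $f^k=f$. Since $1\le\#Y_k\le\delta_k^{-t}$, we may pass
to a further subsequence along which $\#Y_k=\delta_k^{-\alpha+o(1)}$ for some
$\alpha\in[0,t]$. By (i),
\[
 \delta_k^{-\alpha+sg(a)+o(1)}=m_k(Y_k)\ge
 \frac{c}{(\log_2(1/\delta_k))^2\log(1/\delta_k)}=\delta_k^{o(1)},
\]
whence $\alpha\ge sg(a)>0$. So $h:=g/\alpha$ satisfies $h(a)\le1/s$ and
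$h(0)=1/\alpha\ge1/t$. Together with \eqref{eq:majorant}, this proves the claim.

It remains to pass from $\dimMu$ to $\dimP$. By Tricot's formula
\cite[Proposition~2.3]{FRY}, the packing dimension of a set is the infimum of
$\sup_i\dimMu(E^i)$ over all its decompositions into countably many bounded sets $E^i$.
Let $(\lambda_j)$ be a dense sequence in $\mD$, and let $m\ge1$. Apply the formula to
$A_{\lambda_1},\dots,A_{\lambda_m}$, pull the decompositions back to $A$, and take their
common refinement. This writes $A$ as a countable union of sets $E$ satisfying
\[
 \dimMu(E_{\lambda_j})\le D(\lambda_j)+1/m\qquad(1\le j\le m).
\]
By countable stability, one of these sets has $\dimH(E_a)>s$. Let $h_m$ be the function
that \eqref{eq:claim} provides for it. The $h_m$ are positive and bounded at $a$, so a
subsequence converges locally uniformly to a harmonic function $h$. Then $h(a)\le1/s$,
$h(b)\ge1/t$, and $h(\lambda_j)\ge1/D(\lambda_j)$ for every $j$. Since $1/D$ is
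continuous by Theorem~\ref{T:FRY}, we conclude that $h\ge1/D$ on $\mD$.
\end{proof}

\section{Assouad dimension}\label{S:assouad}

This section proves Theorem~\ref{T:assouad}. Recall that $\dimA(E)$ is the infimum of
those $s\ge0$ for which there is a constant $C$ with
\[
 N_r(E\cap\overline B(z,R))\le C(R/r)^s\qquad(z\in E,\ 0<r<R).
\]
Let $f$ be a holomorphic motion of a non-empty set $A$, extended to $\mC$ as before.

\begin{lemma}\label{L:assouad}
If $\dimA(A_a)>0$, then there is a harmonic function $h$ on $\mD$ such that
$h(\lambda)\ge1/\dimA(A_\lambda)$ for all $\lambda\in\mD$, with equality at $\lambda=a$.
\end{lemma}

The theorem is an immediate consequence. If the dimension is positive at one parameter,
then the lemma shows that it is positive at all of them. The lemma then applies at every
$a\in\mD$, and exhibits $1/\dimA(A_\lambda)$ as an infimum of harmonic functions.

\begin{proof}[Proof of Lemma~\ref{L:assouad}]
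We may assume that $a=0$. Let $\alpha:=\dimA(A)$, and take positive numbers $s_k<\alpha$
tending to $\alpha$. There are $c_k\in A$ and $0<r_k<R_k$ with
\[
 N_{r_k}(A\cap\overline B(c_k,R_k))>k(R_k/r_k)^{s_k}.
\]
The left side is $O((R_k/r_k)^2)$, so $\delta_k:=r_k/(2R_k)\to0$. Taking a maximal
separated subset and discarding points if necessary, we find a $\delta_k$-separated set
\[
 X_k\subset\overline\mD\cap\frac{A-c_k}{R_k}
 \qquad\text{with}\qquad\#X_k=\delta_k^{-\alpha+o(1)}.
\]
Apply Lemma~\ref{L:pigeon} with counting measure, where $f^k$ is the normalized motion
\eqref{eq:rescale} with $c=c_k$ and $R=R_k$.

Fix $\lambda\in\mD$. The set $f^k_\lambda(Y_k)$ has $\delta_k^{-\alpha+o(1)}$ points and
is $\delta_k^{g(\lambda)+o(1)}$-separated. By \eqref{eq:qs} it lies in
$\overline B(0,C)$, where $C$ is independent of $k$. It is also contained in
$f^k_\lambda((A-c_k)/R_k)$, which is a similar copy of $A_\lambda$ containing $0$. The
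definition of Assouad dimension now gives $\dimA(A_\lambda)\ge\alpha/g(\lambda)$. Since
$g(0)=1$, we can take $h:=g/\alpha$.
\end{proof}

\section{Concluding remarks}\label{S:conclusion}

We can now assemble the proof of Theorem~\ref{T:main}. Sections
\ref{S:constr}--\ref{S:hausdorff} give (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is
trivial. Section~\ref{S:admissible}, combined with the general inequalities
$\dimH\le\dimMl$ and $\dimP\le\dimMu$, gives (a)$\Rightarrow$(c).

\begin{proof}[Proof of Corollary~\ref{C:relative}]
Let $\cV$ exhibit the admissibility of the pair in question. Every $v\in\cV$ satisfies
$v\ge1/p$, so $v-1/p$ is inf-harmonic or identically infinite. Hence
$v(\lambda)-1/p\le\tau(\lambda,\mu)(v(\mu)-1/p)$. Take the supremum over $v\in\cV$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:single}]
The necessity in (i) is Corollary~\ref{C:relative} with $p=2$. Conversely, suppose that
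$d$ satisfies \eqref{eq:astala}, and put
\[
 u_\mu(\lambda):=\frac12+\frac{1/d(\mu)-1/2}{\tau(\lambda,\mu)}\qquad(\lambda,\mu\in\mD).
\]
By the sharpness of Harnack's inequality, $1/\tau(\cdot,\mu)$ is the infimum of the
positive harmonic functions that equal $1$ at $\mu$. Thus $u_\mu\in\cI$. Moreover,
$u_\mu\le1/d$ by \eqref{eq:astala}, with equality at $\mu$. The family consisting of the
$u_\mu$ and the constant $1/2$ shows that $(d,2)$ is admissible, and we apply
Theorem~\ref{T:main} with $\dH=\dl=d$ and $\dP=\du=2$.

In (ii), the necessity is part of Theorem~\ref{T:FRY}. For the sufficiency, take all four
functions equal to $d$, with $\cV=\{1/d\}$.
\end{proof}

The function $d(\lambda)=1-|\lambda|^2$ illustrates both corollaries. We have
\[
 \frac1{d(\lambda)}-\frac12=\frac14\Bigl(\tau(\lambda,0)+\frac1{\tau(\lambda,0)}\Bigr),
\]
so \eqref{eq:astala} follows from the triangle inequality for $\log\tau$. Thus $d$ is the
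Hausdorff dimension function of some motion. The constant $1$ is the packing dimension
function of some motion, and $d\le1$. Yet no motion has both properties, since
Corollary~\ref{C:relative} with $p=1$ and $\mu=0$ would force $d\equiv1$.

Two problems are not settled here. The first is to classify the dimension functions when
$A$ is required to lie in $\mR$, as the set in \cite{RY} does. The answer must be
different, because Smirnov's theorem \cite{Sm} then gives
$\dimH(A_\lambda)\le1+|\lambda|^2$. This excludes, for example, the function
$2/(2-\operatorname{Re}\lambda)$, which satisfies \eqref{eq:astala} and equals $1$ at the
origin. The second is the converse of Theorem~\ref{T:assouad}. Our construction uses grids
of unbounded size, and so it does not allow the Assouad dimension to be prescribed.

\section*{AI tools declaration}

The arguments and the text of this paper were produced by an AI system.

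\end{document}
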